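\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\res}{res}
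\DeclareMathOperator{\cov}{cov}

\title{A Short Proof of the Law of Large Numbers and\\ Central Limit Theorems by Jack Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Bufetov and Gorin, Huang proved that the global behavior of a random $N$-particle system is governed by the derivatives at unity of the logarithm of its Jack generating function. We give a short proof of his four main theorems: the law of large numbers, the central limit theorems for one and for several levels, and the converse. In coordinates centered at unity, each moment of the empirical measure is the eigenvalue of a polynomial in creation and annihilation operators, whose symbol is an explicit residue. The limit theorems come from expanding this polynomial to order zero and one, and the converse from inverting a triangular matrix. The argument also gives a necessary and sufficient condition for the law of large numbers.
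\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The classical central limit theorem can be proved in a few lines, by expanding the logarithm of a Fourier transform to second order. Bufetov and Gorin \cite{BG1,BG2,BG3} found a counterpart for strongly interacting systems of $N$ particles, in which characters of $U(N)$ replace exponentials. Huang \cite{H} extended their theory to Jack polynomials with any parameter $\theta>0$. He showed that the fluctuations are asymptotically Gaussian exactly when the logarithm of the transform is asymptotically quadratic at unity.

The proof in \cite{H} is much longer than its classical model. It passes to auxiliary Perelomov--Popov measures, and expands products of Nazarov--Sklyanin operators over sign patterns, pairings and set partitions. The terms are then estimated according to the connectivity of a hypergraph. The converse needs a further induction through this expansion.

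We give a proof that needs no such expansion. It has three steps.
\begin{enumerate}
\item In the variables $t_j=\sum_i(x_i-1)^j$, the $k$-th moment of the empirical measure is the eigenvalue of an operator $P_k$. This operator is a fixed noncommutative polynomial in $t_j/N$, $\del_{t_j}/N$ and $1/N$. Its value at commuting arguments is a single residue.
\item Conjugation by the generating function turns every argument of $P_k$ into a scalar plus $1/N$ times a convergent operator. The ordering of the arguments is invisible to first order in $1/N$. So the rescaled fluctuation of $P_k$ is asymptotically linear in $t_j$ and $\del_{t_j}$, and Wick's formula gives the central limit theorems.
\item The joint moments are obtained from the Taylor coefficients of the generating function by a matrix with an invertible triangular limit. This gives the converse.
\end{enumerate}
The only outside results used are two standard facts about Jack polynomials, stated in Theorem \ref{t:jack}. No lemma of \cite{H} is used.

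\subsection{Formulation}

Fix $\theta>0$. Let $\Y(N)$ be the set of partitions with at most $N$ parts. We write $|\la|$ for the size of a partition and $\ell(\la)$ for its number of parts. For $\la\in\Y(N)$, the particle positions and their empirical moments are
\[
y_i=\frac{\la_i}{\theta N}-\frac{i-1}{N}\quad(1\le i\le N),\qquad m_k[\la]=\frac1N\sum_{i=1}^Ny_i^k .
\]
For random $\la$ we put $\xi^{(k)}[\la]=N(m_k[\la]-\E m_k[\la])$.

\begin{definition}
Let $\la$ have law $M_N$ on $\Y(N)$. The sequence $M_N$ satisfies the \emph{law of large numbers} if there are numbers $\fp_k$ such that $\E\prod_{j=1}^r m_{k_j}\to\prod_{j=1}^r\fp_{k_j}$ for all $r$ and $k_1,\dots,k_r\ge1$. It satisfies the \emph{central limit theorem} if, in addition, all joint moments of the $\xi^{(k)}$ converge to those of a centered Gaussian family. Equivalently, their covariances converge and their higher cumulants tend to zero.
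\end{definition}

\subsection{Jack generating functions}

Let $J_\la$ be the Jack symmetric function with parameter $\theta$, which is $P_\la^{(1/\theta)}$ in \cite[Chapter VI]{Mac}. It is homogeneous of degree $|\la|$, and we regard it as a polynomial in the power sums $\bm p=(p_1,p_2,\dots)$. Its restriction to $N$ variables is obtained by setting $p_i=x_1^i+\dots+x_N^i$. The point $\bm p=1^N$ is the one where every $p_i$ equals $N$. For $\la\in\Y(N)$ put $\Phi_\la=J_\la/J_\la(1^N)$.

\begin{definition}
The \emph{Jack generating function} of $M_N$ is $F_N=\sum_{\la\in\Y(N)}M_N(\la)\Phi_\la$.
\end{definition}

\subsection{Related results}

The theorems proved here are due to Huang \cite{H}, apart from the sharpening in Theorem \ref{t:lln}. The case $\theta=1$, and the method of extracting moments from the generating function by diagonal operators, go back to \cite{BG1,BG2,BG3}. Cuenca and Do{\l}\k{e}ga \cite{CD} used Cherednik operators and lattice paths to treat the law of large numbers at high temperature, and recovered Huang's law of large numbers.

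For continuous particle systems, Bessel generating functions take the place of $F_N$. Necessary and sufficient conditions for the law of large numbers were found by Yao \cite{Yao} and by Cuenca and Xu \cite{CX}. Xu \cite{Xu} characterized the one-level central limit theorem, using lattice paths and a topological expansion of the Bessel function.

Several of our ingredients are known. The operators $\pi_i$ below are those of Heckman and Polychronakos. Lemma \ref{l:eigen} is a finite-$N$ form of the theorem of Nazarov and Sklyanin \cite{NS1}; see also \cite{DG}. Its proof follows their idea \cite{NS2} of comparing covariant operators with Cherednik operators. The operator $L$ is built from the Dunkl operator at infinity of Sergeev and Veselov \cite{SV}. Moll \cite{Moll} treated Gaussian fluctuations of Jack measures as a semiclassical limit, and used a Wiener--Hopf factorization, as does \cite{H}. A triangular system also appears within the inductions for the converse in \cite{H}.

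Our contribution is to build $P_k$ at unity with the empirical moments themselves as eigenvalues, to find its symbol as a function of all its arguments, and to derive all four theorems by linearizing it.

\subsection{Organization of the paper}

Section \ref{s:main} states the results. Section \ref{s:op} constructs the operators $P_k$ and computes their symbol. Section \ref{s:proof} proves the theorems.

\section{Main Results}\label{s:main}

We work under the following analyticity condition. In \cite{H} the radius is also required to be independent of $N$, which we do not need.

\begin{assumption}\label{a:an}
Write $F_N=\sum_\nu a_N(\nu)p_\nu$, where $p_\nu=\prod_ip_{\nu_i}$. For each $N$ there is $R>1$ such that $\sum_\nu|a_N(\nu)|N^{\ell(\nu)}R^{|\nu|}<\infty$.
\end{assumption}

The theorems are stated in terms of the sums
\[
\cC_{k_1,\dots,k_r}(F_N)=\sum_{i_1,\dots,i_r\ge1}\binom{i_1}{k_1}\cdots\binom{i_r}{k_r}
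\frac{\del^r\ln F_N}{\del p_{i_1}\cdots\del p_{i_r}}\bigg|_{\bm p=1^N},\qquad k_1,\dots,k_r\ge1,
\]
which converge absolutely by Lemma \ref{l:taylor}. Given numbers $\fc_k$ and $\fd_{k,l}$, define the formal series
\begin{gather*}
U(z)=\sum_{k\ge1}\frac{\fc_k(z-1)^{k-1}}{(k-1)!},\qquad
V(z,w)=\sum_{k,l\ge1}\frac{\fd_{k,l}(z-1)^{k-1}(w-1)^{l-1}}{(k-1)!\,(l-1)!},\\
T(w)=\frac1w+\frac{1+w}{\theta}\,U(1+w).
\end{gather*}
We write $\res$ for the coefficient of $w^{-1}$, and always expand $1/(1+w)$ as $\sum_{j\ge0}(-w)^j$.

\subsection{Law of large numbers}

\begin{theorem}\label{t:lln}
Under Assumption \ref{a:an}, $M_N$ satisfies the law of large numbers if and only if there are numbers $\fc_k$ such that
\begin{equation}\label{e:llncond}
\frac{k!}{N}\,\cC_k(F_N)\to\fc_k\quad(k\ge1),\qquad \frac1{N^r}\,\cC_{k_1,\dots,k_r}(F_N)\to0\quad(r\ge2).
\end{equation}
In that case
\begin{equation}\label{e:mom}
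\fp_k=\frac1{k+1}\res\frac{T(w)^{k+1}}{1+w}.
\end{equation}
\end{theorem}

\begin{remark}
The law of large numbers in \cite{H} assumes \eqref{e:llncond} with $1/N$ in place of $1/N^r$, so it is contained in Theorem \ref{t:lln}.
\end{remark}

\subsection{Central limit theorems for one level}

\begin{assumption}\label{a:clt}
There are numbers $\fc_k$ and $\fd_{k,l}$ such that, for all choices of indices,
\[
\frac{k!}{N}\,\cC_k(F_N)\to\fc_k,\qquad k!\,l!\,\cC_{k,l}(F_N)\to\fd_{k,l},\qquad \cC_{k_1,\dots,k_r}(F_N)\to0\quad(r\ge3).
\]
\end{assumption}

\begin{theorem}\label{t:clt}
Under Assumptions \ref{a:an} and \ref{a:clt}, $M_N$ satisfies the central limit theorem, and
\begin{equation}\label{e:cov}
\lim_{N\to\infty}\cov(\xi^{(k)},\xi^{(l)})=[z^{-1}w^{-1}]\bigg(\sum_{j\ge1}\frac j\theta z^{j-1}w^{-j-1}+\frac{V(1+z,1+w)}{\theta^2}\bigg)T(z)^kT(w)^l .
\end{equation}
\end{theorem}

\subsection{Central limit theorems for several levels}

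Let $g_N^{(1)},g_N^{(2)},\dots$ be Jack generating functions of further probability measures on $\Y(N)$. Consider a Markov chain $\la^{(0)},\la^{(1)},\dots$ on $\Y(N)$ with initial law $M_N$, whose transition probabilities $K^{(n)}_N$ are given by the identity in $N$ variables
\begin{equation}\label{e:chain}
g_N^{(n)}\,\Phi_\la=\sum_{\mu\in\Y(N)}K_N^{(n)}(\la,\mu)\,\Phi_\mu .
\end{equation}
As in \cite{H}, the existence of the chain presupposes that these coefficients are nonnegative. Put $H_N^{(n)}=F_N\,g_N^{(1)}\cdots g_N^{(n)}$.

\begin{theorem}\label{t:multi}
Suppose that for every $\tau\ge0$ the sequence $H_N^{(\lfloor N\tau\rfloor)}$ satisfies Assumptions \ref{a:an} and \ref{a:clt}, with associated series $T^{(\tau)}$ and $V^{(\tau)}$. Then the variables $\xi^{(k)}[\la^{(\lfloor N\tau\rfloor)}]$, $k\ge1$, $\tau\ge0$, converge jointly in moments to a centered Gaussian family. For $\tau\ge\sigma$, the limiting covariance of $\xi^{(k)}[\la^{(\lfloor N\tau\rfloor)}]$ and $\xi^{(l)}[\la^{(\lfloor N\sigma\rfloor)}]$ is
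\begin{equation}\label{e:multicov}
[z^{-1}w^{-1}]\bigg(\sum_{j\ge1}\frac j\theta z^{j-1}w^{-j-1}+\frac{V^{(\sigma)}(1+z,1+w)}{\theta^2}\bigg)T^{(\tau)}(z)^k\,T^{(\sigma)}(w)^l .
\end{equation}
\end{theorem}

The kernel is not symmetric, so it matters that $z$ is attached to the later time. The statement in \cite{H} leaves this ordering implicit.

\subsection{Necessary conditions for central limit theorems}

\begin{theorem}\label{t:inv}
Under Assumption \ref{a:an}, suppose that every $\E m_k$ converges, and that the $\xi^{(k)}$ converge jointly in moments to a centered Gaussian family. Then Assumption \ref{a:clt} holds. The numbers $\fc_k$ and $\fd_{k,l}$ are uniquely determined by \eqref{e:mom} and \eqref{e:cov}.
\end{theorem}

\section{Moment Operators}\label{s:op}

Put $\eps=1/N$ and $w_i=x_i-1$, and let $s_{ij}$ exchange $x_i$ and $x_j$. Define
\[
\pi_i=\eps\,x_i\bigg(\frac1\theta\frac{\del}{\del x_i}+\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}\bigg)-1,\qquad Y_i=\pi_i+\eps\sum_{j>i}s_{ij}.
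\]
These operators act on $\R[[w_1,\dots,w_N]]$ and lower degrees by at most one. Conjugation by a permutation permutes the $\pi_i$ accordingly. The operators $NY_i+1$ are the Cherednik operators, in the normalization of \cite{KS}.

\begin{theorem}[\cite{KS}, see also \cite{Op}]\label{t:jack}
Let $\la\in\Y(N)$, and restrict $\Phi_\la$ to $N$ variables.
\begin{enumerate}
\item The polynomial $\Phi_\la(x_1,\dots,x_N)$ has nonnegative coefficients.
\item The $Y_i$ commute, and $\varphi(Y_1,\dots,Y_N)\Phi_\la=\varphi(y_1-\eps,\dots,y_N-\eps)\Phi_\la$ for every symmetric polynomial $\varphi$.
\end{enumerate}
\end{theorem}

\subsection{Eigenvalues and joint moments}

All resolvents below are formal series in $1/u$. The coefficients of $G(u)=\eps\sum_i(u-\pi_i)^{-1}$ preserve symmetric series.

\begin{lemma}\label{l:eigen}
We have $\displaystyle(1-G(u))\Phi_\la=\prod_{i=1}^N\frac{u-y_i}{u-y_i+\eps}\;\Phi_\la$.
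\end{lemma}

\begin{proof}
Put $v_i=\prod_{j>i}\big(1-\eps(u-Y_j)^{-1}\big)\Phi_\la$ for $0\le i\le N$. We claim that
\begin{equation}\label{e:claim}
(u-\pi_i)^{-1}\Phi_\la=(u-Y_i)^{-1}v_i\qquad(1\le i\le N).
\end{equation}
This holds for $i=N$, since $Y_N=\pi_N$. Assume it for $i+1$, and let $s=s_{i,i+1}$. From the definitions, $Y_is=sY_{i+1}+\eps$, and $s$ commutes with $Y_j$ for $j>i+1$. In particular $sv_{i+1}=v_{i+1}$. Since $\pi_i=s\pi_{i+1}s$, we get
\[
(u-Y_i)(u-\pi_i)^{-1}\Phi_\la=(u-Y_i)\,s\,(u-Y_{i+1})^{-1}v_{i+1}=v_{i+1}-\eps(u-Y_{i+1})^{-1}v_{i+1}=v_i .
\]
This proves \eqref{e:claim}. Hence $G(u)\Phi_\la=\sum_i(v_i-v_{i-1})=\Phi_\la-v_0$, and Theorem \ref{t:jack} evaluates $v_0$.
\end{proof}

Define operators $P_0,P_1,\dots$ by the unitriangular system
\begin{equation}\label{e:defP}
-\ln(1-G(u))=\sum_{k\ge0}u^{-k-1}\sum_{j=0}^k\binom kj\frac{(-\eps)^{k-j}}{k-j+1}\,P_j .
\end{equation}
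Thus $P_k$ is a polynomial in $\eps$ and the coefficients of $G$. Each of its terms contains at most $k$ factors $\pi_i$, so it lowers degrees by at most $k$. By Lemma \ref{l:eigen}, the left side of \eqref{e:defP} acts on $\Phi_\la$ by
\[
\sum_i\int_0^\eps\frac{ds}{u-y_i+s}=\sum_{k\ge0}u^{-k-1}\sum_i\int_0^\eps(y_i-s)^k\,ds .
\]
Expanding $(y_i-s)^k$ gives the right side of \eqref{e:defP} with $m_j[\la]$ in place of $P_j$. Therefore
\begin{equation}\label{e:eigen}
P_k\Phi_\la=m_k[\la]\,\Phi_\la .
\end{equation}

We identify a function that is holomorphic near $1^N$ with its Taylor series in the $w_i$. The constant term of a series $f$ is denoted by $\ev f$.

\begin{proposition}\label{p:moment}
Let $n_1\ge\dots\ge n_r\ge0$, and suppose that each $H_j=H_N^{(n_j)}$ satisfies Assumption \ref{a:an}. Then
\begin{equation}\label{e:moment}
\E\prod_{j=1}^r m_{k_j}[\la^{(n_j)}]=\ev{(H_1^{-1}P_{k_1}H_1)\cdots(H_r^{-1}P_{k_r}H_r)\,1}.
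\end{equation}
In particular, for one level, $\E\prod_jm_{k_j}[\la]=\ev{P_{k_1}\cdots P_{k_r}F_N}$.
\end{proposition}

\begin{proof}
By \eqref{e:chain}, $\E\Phi_{\la^{(n)}}=H_N^{(n)}$ as power series in $x_1,\dots,x_N$. Setting every $x_i=R$ shows that $\E R^{|\la^{(n_1)}|}<\infty$ for some $R>1$. The size $|\la^{(n)}|$ is nondecreasing in $n$, and $m_k[\la]$ is polynomially bounded in $|\la|$. Also $|\Phi_\la(x)|\le\max_i|x_i|^{|\la|}$ by Theorem \ref{t:jack}. So the expectations below converge uniformly near $1^N$, and their Taylor coefficients can be computed termwise. As $P_k$ lowers degrees by a bounded amount, it commutes with these expectations.

Put $Z_j=\prod_{i\ge j}m_{k_i}[\la^{(n_i)}]$ and $\Psi_j=H_j^{-1}\E[Z_j\Phi_{\la^{(n_j)}}]$, with $Z_{r+1}=\Psi_{r+1}=1$. The Markov property and \eqref{e:chain} give $\E[Z_{j+1}\Phi_{\la^{(n_j)}}]=H_j\Psi_{j+1}$. Applying $P_{k_j}$ and using \eqref{e:eigen}, we get $\Psi_j=H_j^{-1}P_{k_j}H_j\Psi_{j+1}$. Finally, $\ev{\Psi_1}=\E Z_1$.
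\end{proof}

By multilinearity, \eqref{e:moment} remains true when the same constant is subtracted from $m_{k_j}$ and from $P_{k_j}$.

\subsection{Coordinates at unity}

Let $\cA=\R[[t_1,t_2,\dots]]$, graded by $\deg t_j=j$, and write $\del_j=\del/\del t_j$. The \emph{specialization} $t_j\mapsto\sum_iw_i^j$ is a ring homomorphism from $\cA$ to symmetric series, and it preserves constant terms.

\begin{lemma}\label{l:taylor}
Let $F$ satisfy Assumption \ref{a:an}, with $F(1^N)=1$. The substitution $p_i=N+\sum_{k\ge1}\binom ikt_k$ turns $F$ into an element of $\cA$, again denoted by $F$. It specializes to the Taylor series of $F(x_1,\dots,x_N)$ at $1^N$, and
\[
\ev{\del_{k_1}\cdots\del_{k_r}\ln F}=\cC_{k_1,\dots,k_r}(F),
\]
where the sum defining the right side converges absolutely.
\end{lemma}

\begin{proof}
On polynomials in $\bm p$ we have $\del_k=\sum_i\binom ik\del/\del p_i$. This expands $\ev{\del_{k_1}\cdots\del_{k_r}p_\nu}$ into nonnegative terms with sum at most $|\nu|^{k_1+\dots+k_r}N^{\ell(\nu)}$, which is summable against $|a_N(\nu)|$. So the substitution and the chain rule are valid for $F$, with absolute convergence. They are then valid for $\ln F$, whose derivatives at $t=0$ are polynomials in those of $F$. The specialization is as claimed because $p_i(x)=\sum_l(1+w_l)^i$, and because $\sum_\nu a_N(\nu)p_\nu(x)$ converges uniformly near $1^N$.
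\end{proof}

We now lift $P_k$ to $\cA$. Let $w$ be one more variable, of degree one, and set
\[
a_j=\eps t_j,\qquad b_j=\eps\del_j,\qquad \alpha=w^{-1}+\sum_{j\ge1}a_jw^{-j-1},\qquad \beta=\frac1\theta\sum_{j\ge1}j\,b_jw^{j-1}.
\]
Let $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ keep the nonnegative and the negative powers of $w$, respectively. Define an operator on $\cA[[w]]$ by
\[
Lf=(1+w)\Big(\beta f+[\alpha f]_++\eps(\theta^{-1}-1)\del_wf\Big)-f .
\]
Write $f^{[i]}$ for the specialization of $f$ with $w=w_i$. Then
\[
\frac\eps\theta\frac{\del f^{[i]}}{\del x_i}=\Big(\beta f+\frac\eps\theta\del_wf\Big)^{[i]},\qquad
\eps\sum_{l\ne i}\frac{f^{[i]}-f^{[l]}}{w_i-w_l}=\big([\alpha f]_+-\eps\,\del_wf\big)^{[i]} .
\]
The first identity is the chain rule. The second is $\cA$-linear, and for $f=w^n$ it follows from $(w_i^n-w_l^n)/(w_i-w_l)=\sum_{j=0}^{n-1}w_l^jw_i^{n-1-j}$. Hence $\pi_if^{[i]}=(Lf)^{[i]}$. Moreover, $\res(\alpha f)$ specializes to $\eps\sum_if^{[i]}$. So $G(u)$ lifts to the operator
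\begin{equation}\label{e:G}
G(u)f=\res\big(\alpha\,(u-L)^{-1}f\big),\qquad f\in\cA .
\end{equation}
Formula \eqref{e:defP} then lifts $P_k$, and \eqref{e:moment} holds in $\cA$.

Only finitely many of the $a_j$ and $b_j$ matter. Fix $D\ge k_1+\dots+k_r$. In \eqref{e:moment} only $L$ can lower degrees. It does so by at most one, and it occurs at most $D$ times in each term. So monomials of degree greater than $D$ never contribute to the constant term. On monomials of degree at most $D$, the terms of $\alpha$ and $\beta$ with $j>D$ contribute nothing to $Lf$ or to $\res(\alpha f)$. We may therefore delete those terms, and we do so from now on. The outcome is that
\[
P_k=P_k(a_1,\dots,a_D;\,b_1,\dots,b_D;\,\eps)
\]
is a \emph{polynomial in noncommuting letters, with coefficients independent of $N$}. It lowers degrees by at most $k$, and \eqref{e:moment} holds whenever $k_1+\dots+k_r\le D$.

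\subsection{The symbol}

\begin{proposition}\label{p:symbol}
If the letters $a_j,b_j$ commute and $\eps=0$, then $P_k$ equals
\[
h_k(a,b)=\frac1{k+1}\res\frac{\cT^{k+1}}{1+w},\qquad\text{where }\ \cT=(1+w)(\alpha+\beta)-1 .
\]
\end{proposition}

\begin{proof}
In this case $Lf=\cT f-(1+w)[\alpha f]_-$. So $f=(u-L)^{-1}1$ satisfies
\[
(1-\cT/u)\cdot uf=\psi,\qquad\text{where }\ \psi=1-(1+w)[\alpha f]_- .
\]
The three series $1-\cT/u$, $uf$ and $\psi$ are of the form $1+O(1/u)$. The coefficients of $uf$ are polynomials in $w$, and those of $\psi$ are polynomials in $1/w$. By \eqref{e:G}, $\psi$ equals $1-G(u)$ at $w=\infty$. It equals $1$ at $w=-1$.

The functional $\phi\mapsto\res\big(\phi/(1+w)\big)$ vanishes on polynomials in $w$, and equals $\phi(\infty)-\phi(-1)$ on polynomials in $1/w$. Applying it to $\ln(1-\cT/u)+\ln(uf)=\ln\psi$ gives
\[
\res\frac{\ln(1-\cT/u)}{1+w}=\ln(1-G(u)).
\]
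Now compare with \eqref{e:defP} at $\eps=0$.
\end{proof}

Differentiating the formula for $h_k$, we obtain
\begin{equation}\label{e:grad}
\frac{\del h_k}{\del a_j}=\res\big(\cT^kw^{-j-1}\big),\qquad \frac{\del h_k}{\del b_j}=\frac j\theta\res\big(\cT^kw^{j-1}\big).
\end{equation}
At $a=0$ and $b_j=c_j=\fc_j/j!$ we have $\cT=T+O(w^D)$. So for $k\le D$, the number $h_k(0,c)$ is the right side of \eqref{e:mom}. Since $T=w^{-1}+O(1)$, the second derivative in \eqref{e:grad} is $0$ for $j>k$ and $k/\theta$ for $j=k$. Hence
\begin{equation}\label{e:tri}
h_k(0,c)=\frac k\theta\,c_k+(\text{a polynomial in }c_1,\dots,c_{k-1}).
\end{equation}
In particular, $c\mapsto(h_k(0,c))_{k\le D}$ is a bijection of $\R^D$ with a polynomial inverse.

\section{Proof of Main Results}\label{s:proof}

\subsection{Technical lemmas}

Convergence in $\cA$, and the notation $o(1)$, are understood coefficientwise. For operators, $X_N\to X$ means that $X_Nf_N\to Xf$ whenever $f_N\to f$. This notion is preserved by sums and products. For a partition $\nu$ we write $t_\nu=t_{\nu_1}t_{\nu_2}\cdots$, and likewise $\del_\nu$ and $X_\nu$, with the factors in this order.

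\begin{lemma}\label{l:lin}
Suppose that $\ln H_N=N\sum_jc_{j,N}t_j+\frac12\sum_{i,j}d_{ij}t_it_j+o(1)$, where $d_{ij}=d_{ji}$ and $c_{j,N}\to c_j$. Then, for some constant $\gamma_k$,
\[
N\big(H_N^{-1}P_kH_N-h_k(0,c_N)\big)\to\gamma_k+A_k+B_k,
\]
where, with all derivatives of $h_k$ evaluated at $(0,c)$,
\[
A_k=\sum_{j\le D}\frac{\del h_k}{\del b_j}\,\del_j,\qquad
B_k=\sum_{j\le D}\Big(\frac{\del h_k}{\del a_j}\,t_j+\frac{\del h_k}{\del b_j}\sum_id_{ij}t_i\Big).
\]
\end{lemma}

\begin{proof}
Conjugation by $H_N$ fixes $a_j=t_j/N$ and $\eps=1/N$. It replaces $b_j$ by
\[
c_{j,N}+\frac1N\big(\del_j+(\del_j\ln H_N)-Nc_{j,N}\big),
\]
and the operator in parentheses converges to $\del_j+\sum_id_{ij}t_i$. So every letter becomes a convergent scalar plus $1/N$ times a convergent operator.

Multiply out each of the finitely many monomials of $P_k$. The terms of order zero in $1/N$ sum to $h_k(0,c_N)$, by Proposition \ref{p:symbol}. In a term of order one all factors but one are scalars, so their order does not matter. These terms are therefore given by the gradient of $P_k$ as a commutative polynomial, and the derivative in $\eps$ supplies $\gamma_k$. The remaining terms carry a factor $N^{-2}$.
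\end{proof}

\begin{lemma}[Wick's formula]\label{l:wick}
Let $X_i=A_i+B_i$, where $A_i$ is a finite linear combination of the $\del_j$, and $B_i$ is multiplication by a linear form in the $t_j$. Then $\ev{X_1\cdots X_r1}$ is the sum, over all pairings of $\{1,\dots,r\}$, of the product over pairs $i<j$ of the scalars $[A_i,B_j]=\ev{X_iX_j1}$.
\end{lemma}

\begin{proof}
We have $\ev{B_1f}=0$ for every $f$, and $A_11=0$. Moving $A_1$ to the right gives
\[
\ev{X_1\cdots X_r1}=\sum_{j\ge2}[A_1,B_j]\ev{X_2\cdots X_{j-1}X_{j+1}\cdots X_r1},
\]
and the claim follows by induction.
\end{proof}

\begin{lemma}\label{l:inv}
For $k\le D$, let $X_{k,N}\to X_k$ be operators that lower degrees by at most $k$. Suppose that $X_k$ is the sum of $\frac k\theta\del_k$, a combination of the $\del_\mu$ with $|\mu|=k$ and $\ell(\mu)\ge2$, and an operator that lowers degrees by at most $k-1$.

Let $f_N\in\cA$, and suppose that $\ev{X_{\nu,N}f_N}\to e_\nu$ for all $|\nu|\le D$. Then there is exactly one polynomial $f$ of degree at most $D$ with $\ev{X_\nu f}=e_\nu$ for all $|\nu|\le D$, and $f_N\to f$ in degrees at most $D$.
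\end{lemma}

\begin{proof}
The numbers $\ev{X_{\nu,N}f_N}$ are obtained from the coefficients of $f_N$ of degree at most $D$ by the square matrix $(\ev{X_{\nu,N}t_\mu})_{|\nu|,|\mu|\le D}$. Its limit $\ev{X_\nu t_\mu}$ vanishes for $|\mu|>|\nu|$. For $|\mu|=|\nu|$ and $\ell(\mu)\le\ell(\nu)$, the limit equals $\ev{\del_\nu t_\mu}\prod_i(\nu_i/\theta)$, which is nonzero exactly when $\mu=\nu$. The limit matrix is thus triangular in a suitable order, with nonzero diagonal. So the matrices are invertible for large $N$, and their inverses converge.
\end{proof}

\subsection{Law of large numbers}

\begin{proof}[Proof of Theorem \ref{t:lln}]
Put $f_N(t)=F_N(t/N)$ and $c_j=\fc_j/j!$. By Lemma \ref{l:taylor}, condition \eqref{e:llncond} says exactly that $f_N\to\exp(\sum_jc_jt_j)$. Fix $D$. The rescaling of $t$ turns $P_k$ into
\[
X_{k,N}=P_k(t/N^2;\,\del;\,1/N),
\]
which converges to $X_k=h_k(0,\del)$ by Proposition \ref{p:symbol}. For $|\nu|\le D$ we have
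\[
\E\prod_im_{\nu_i}=\ev{X_{\nu,N}f_N},\qquad \ev{X_\nu\,e^{\sum_jc_jt_j}}=\prod_ih_{\nu_i}(0,c).
\]
So \eqref{e:llncond} implies the law of large numbers with $\fp_k=h_k(0,c)$, which is \eqref{e:mom}.

Conversely, assume the law of large numbers, and use \eqref{e:tri} to solve $h_k(0,c)=\fp_k$ for $c$. The operator $X_k$ lowers degrees by at most $k$, so by \eqref{e:tri} it has the form required in Lemma \ref{l:inv}. That lemma gives $f_N\to\exp(\sum_jc_jt_j)$ in degrees at most $D$, and $D$ is arbitrary.
\end{proof}

\subsection{Central limit theorems for one and several levels}

\begin{proof}[Proof of Theorems \ref{t:clt} and \ref{t:multi}]
Assumption \ref{a:clt} implies \eqref{e:llncond}, and hence the law of large numbers. The rest of Theorem \ref{t:clt} is the case of the following argument in which all times are zero.

Fix $\tau_1\ge\dots\ge\tau_r$ and $k_1,\dots,k_r$, and take $D\ge k_1+\dots+k_r$. Let $\tau$ be one of these times, and write $H_N=H_N^{(\lfloor N\tau\rfloor)}$. By Lemma \ref{l:taylor}, Assumption \ref{a:clt} says that $H_N$ satisfies the hypothesis of Lemma \ref{l:lin}, with
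\[
c_{j,N}=\frac{\cC_j(H_N)}{N},\qquad c_j=\frac{\fc^{(\tau)}_j}{j!},\qquad d_{ij}=d_{ij}^{(\tau)}=\frac{\fd^{(\tau)}_{i,j}}{i!\,j!}.
\]
That lemma and \eqref{e:moment} with one factor give $N\big(\E m_k[\la^{(\lfloor N\tau\rfloor)}]-h_k(0,c_N)\big)\to\gamma_k$. Centering therefore removes the constant:
\[
N\big(H_N^{-1}P_kH_N-\E m_k[\la^{(\lfloor N\tau\rfloor)}]\big)\to A_k^{(\tau)}+B_k^{(\tau)}.
\]
By \eqref{e:moment},
\[
\E\prod_{j=1}^r\xi^{(k_j)}[\la^{(\lfloor N\tau_j\rfloor)}]\to\ev{\big(A_{k_1}^{(\tau_1)}+B_{k_1}^{(\tau_1)}\big)\cdots\big(A_{k_r}^{(\tau_r)}+B_{k_r}^{(\tau_r)}\big)1}.
\]
By Lemma \ref{l:wick}, these limits are the moments of a centered Gaussian family, with covariance $[A_k^{(\tau)},B_l^{(\sigma)}]$ for $\tau\ge\sigma$. By \eqref{e:grad}, this commutator is
\begin{equation}\label{e:comm}
\sum_{j\le k}\frac j\theta\,[z^{-1}]\big(T^{(\tau)}(z)^kz^{j-1}\big)\cdot
[w^{-1}]\bigg(T^{(\sigma)}(w)^l\Big(w^{-j-1}+\sum_{i\le l}\frac i\theta\,d^{(\sigma)}_{ij}w^{i-1}\Big)\bigg).
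\end{equation}
Here we replaced $\cT$ by $T$, which is allowed because $D\ge k+l$. The terms with $j>k$ or $i>l$ vanish. Since $\sum_{i,j}ij\,d^{(\sigma)}_{ij}z^{j-1}w^{i-1}=V^{(\sigma)}(1+z,1+w)$, the expression \eqref{e:comm} equals \eqref{e:multicov}.
\end{proof}

\subsection{Necessary conditions for the central limit theorems}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Fix $D$. By \eqref{e:tri}, there is a convergent sequence $c_N\in\R^D$ with $h_k(0,c_N)=\E m_k$ for all $k\le D$. Put
\[
W_N=\exp\Big(N\sum_{j\le D}c_{j,N}t_j\Big),\qquad f_N=F_N/W_N,\qquad X_{k,N}=N\big(W_N^{-1}P_kW_N-\E m_k\big).
\]
Lemma \ref{l:lin}, applied to $W_N$, gives $X_{k,N}\to X_k=\gamma_k+A_k+B_k$. By \eqref{e:tri}, $A_k$ is $\frac k\theta\del_k$ plus a combination of $\del_1,\dots,\del_{k-1}$. By Proposition \ref{p:moment}, for $|\nu|\le D$,
\[
\ev{X_{\nu,N}f_N}=\E\prod_i\xi^{(\nu_i)},
\]
and by hypothesis this converges to a centered Gaussian moment $e_\nu$. By Lemma \ref{l:inv}, $f_N$ converges in degrees at most $D$ to the unique polynomial $f$ of degree at most $D$ with $\ev{X_\nu f}=e_\nu$. Note that $\ev f=1$.

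Let $Q$ consist of the terms of $\ln f$ that are linear or quadratic in the variables $t_j$. Each $X_k$ is a differential operator of first order, so
\begin{equation}\label{e:match}
\ev{X_\nu e^Q}=\ev{X_\nu f}=e_\nu
\end{equation}
when $\ell(\nu)\le2$ and $|\nu|\le D$. The operator $e^{-Q}X_ke^Q$ is affine in the $t_j$ and $\del_j$, and its constant term is $\ev{X_ke^Q}=e_{(k)}=0$. So by Lemma \ref{l:wick}, the numbers $\ev{X_\nu e^Q}$ obey Wick's formula. The Gaussian moments $e_\nu$ obey it too, with the same values on pairs. Hence \eqref{e:match} holds for all $|\nu|\le D$, and uniqueness gives $f=e^Q$ in degrees at most $D$. In these degrees,
\[
\ln F_N=N\sum_{j\le D}c_{j,N}t_j+Q+o(1).
\]
As $D$ is arbitrary, Lemma \ref{l:taylor} shows that Assumption \ref{a:clt} holds.

Theorems \ref{t:lln} and \ref{t:clt} now give \eqref{e:mom} and \eqref{e:cov}. The first determines the $\fc_k$, by \eqref{e:tri}. The second then determines the $\fd_{k,l}$ recursively. Indeed, \eqref{e:comm} involves only those $d_{ij}$ with $i\le l$ and $j\le k$, and $d_{lk}$ appears in it with coefficient $kl/\theta^2$.
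\end{proof}

\end{document}
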